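# GAGA without properness, and Serre duality on Berkovich spaces over ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poineau attached to every variety $X$ over a complete valued field a canonical compact locally ringed space $X^\urcorner$ that contains $X^{\rm an}$ as a dense open subset. He gave a partial GAGA theorem for it and stated that GAGA fails for higher cohomology. We prove that all of Serre's GAGA holds on $X^\urcorner$, for every $X$. The cohomology groups agree in all degrees, the coherent derived categories are equivalent, and $X^\urcorner$ determines $X$. For reduced $X$ we identify the structure sheaf with the analytic functions of moderate growth. The comparison of cohomology is a special case of a duality theorem. Over $\mathbb Z$, that theorem is a Serre duality with values in $\mathbb R/\mathbb Z$ for the Berkovich space of any separated scheme of finite type.

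## 1. Introduction

Let $A$ be either a field $k$ with a non-trivial absolute value, or $\mathbb Z$ with its usual absolute value. Norm it by $\|a\|=\max(1,|a|)$ for $a\neq0$. Put $A_\infty=\hat k$ in the first case and $A_\infty=\mathbb R$ in the second. A *variety* is a separated $A$-scheme of finite type.

A variety $X$ has a Berkovich analytification $X^{\rm ber}$ over the Banach ring $A$, called the hybrid space when $A=k$. Define $\varepsilon:X^{\rm ber}\to[0,1]$ by $\varepsilon(x)=t$ if $x$ restricts to $|\cdot|^t$ on $A$ with $t>0$, and by $\varepsilon(x)=0$ otherwise. The fibre $\{\varepsilon=1\}$ is the classical analytic space $X^{\rm an}$ over $A_\infty$.

Let $X^\beth\subset\{\varepsilon=0\}$ be the set of points with a centre on $X$, and put $X^+=X^{\rm ber}\setminus X^\beth$. The space $X^\urcorner$ is the quotient of $X^+$ by the flow $x\mapsto x^t$, which raises seminorms to powers. It carries the direct image structure sheaf and a morphism $\rho:X^\urcorner\to X$. We write $F^\urcorner=\rho^*F$.

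Over a field this is Poineau's valuative compactification [Po]. Such spaces also appear, as topological spaces and including the case of $\mathbb Z$, in Song's work on adelic divisors [So].

### Previous results

For proper $X$, GAGA [Se, SGA1, Be] says that analytification of coherent sheaves preserves cohomology, is fully faithful, and is essentially surjective. The main results for non-proper $X$ are the following.

- All three assertions hold for analytification over a trivially valued field [Be, Thm. 3.5.1] and for the hybrid space [Po, Thm. 2.43]. Both spaces contain $X^\beth$, on which global analytic functions are already algebraic. The space $X^\urcorner$ discards this part.
- Petit [Pe] constructed an exact tempered analytification of smooth complex varieties and proved a conditional full faithfulness theorem.
- The o-minimal GAGA functor of Bakker, Brunebarbe and Tsimerman [BBT] is exact and fully faithful, but not essentially surjective.
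- Clausen and Scholze [CS] localize liquid modules on a variety over a locale that is globally algebraic and locally analytic.
- For $X^\urcorner$, Poineau compares $H^0$ and states the equivalence of coherent categories [Po, Thms. 5.17, 5.20]. He also states that the comparison fails in higher degree [Po, Rem. 5.19].

### New results

**Theorem A.** *Let $k$ be complete and let $X$ be any variety over $k$.*

1. *For every quasi-coherent $F$ and every $q$, the map $H^q(X,F)\to H^q(X^\urcorner,F^\urcorner)$ is an isomorphism.*
2. *The functor $\mathrm{Coh}(X)\to \mathrm{Coh}(X^\urcorner)$ is an equivalence.*
3. *The functor $D^b_{\rm coh}(X)\to D^b_{\rm coh}(X^\urcorner)$ is an equivalence.*
4. *Every morphism of locally $k$-ringed spaces from $X^\urcorner$ to a variety factors uniquely through $\rho$. In particular, $X^\urcorner$ determines $X$.*

In §3 we define a size function $N\ge1$ on $X^{\rm an}$. For $X$ closed in $\mathbb A^n$, one can take $N(z)=\max(1,\log|z_1|,\dots,\log|z_n|)$.

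**Theorem B.** *Let $k$ be complete, $X$ reduced, and $W\subset X^\urcorner$ open. Restriction identifies $\mathcal O(W)$ with the analytic functions $f$ on $W\cap X^{\rm an}$ such that $|f|^{1/N}$ is bounded near every point of $W$.*

Over $\mathbb C$, this turns Theorem A into a statement of classical complex analysis. For reduced $X\subset\mathbb C^n$, the space $X^\urcorner$ is the closure of the image of $z\mapsto(|P(z)|^{1/N(z)})_{P\in\mathcal O(X)}$. Its structure sheaf consists of the holomorphic functions of locally polynomial growth.

The last theorem computes the cohomology for every $A$. Put $X^\circ=\{\varepsilon<1\}\subset X^{\rm ber}$ and $\mathbb T=A_\infty/A$. Let $\omega_X$ be the dualizing complex of $X$ over $A$.

**Theorem C.** *For every variety $X$ over $A$ and every $F\in D^b_{\rm coh}(X)$, a canonical trace induces isomorphisms*
$$H^{q+1}_c(X^\circ,F^{\rm ber})\ \cong\ \operatorname{Hom}_A\big(\operatorname{Ext}^{-q}_X(F,\omega_X),\mathbb T\big).$$
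*There is a long exact sequence*
$$\cdots\to H^q(X,F)\to H^q(X^\urcorner,F^\urcorner)\to \operatorname{Hom}_A\big(\operatorname{Ext}^{-q}_X(F,\omega_X),\mathbb T\big)\to H^{q+1}(X,F)\to\cdots$$

For example, let $X$ be smooth of relative dimension $n$ over $\mathbb Z$, proper or not, and let $E$ be a vector bundle. Then $H^i_c(X^\circ,E^{\rm ber})$ is the character group of $H^{n+1-i}(X,E^\vee\otimes\Omega^n)$. For $X=\operatorname{Spec}\mathbb Z[1/p]$, the sequence is the classical identification of $(\mathbb Q_p\times\mathbb R)/\mathbb Z[1/p]$ with the dual of $\mathbb Z[1/p]$.

Here $H_c$ is ordinary sheaf cohomology with compact supports. Algebraic theories of compact supports are due to Deligne [Ha1, Appendix] and Hartshorne [Ha2]. For an adelic duality on arithmetic surfaces, see [SW].

### Two corrections to [Po]

Theorem A(1) contradicts [Po, Rem. 5.19], which asserts that $H^2(\mathbb A^{2,+},\mathcal O)\ne0$. That argument claims that the non-negative part of a function on $\{\varepsilon>0,\ |T_1|>1\}$ involves only finitely many powers of $T_1$. But every entire function is a section on this set. By Theorem C and Lemma 1 below, the group is non-zero exactly when $k$ is not complete.

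Theorem A(2) is the statement of [Po, Thm. 5.20]. The proof given there ends with [Po, Cor. 5.15], which says that coherent sheaves on a hybrid space are isomorphic as soon as they are isomorphic over $\{\varepsilon>0\}$. This fails. A non-trivial line bundle on a smooth affine complex curve is trivial over $\{\varepsilon>0\}$, but it is non-trivial on $X^{\rm ber}$ by [Po, Thm. 2.43].

We therefore give a new proof of A(2). It keeps Poineau's idea of reducing to Serre's theorem on an algebraic compactification, and Theorem B supplies the missing step. From [Po, §5] we use only Proposition 5.13.

## 2. Results used

Subsets of $X^{\rm ber}$ carry the restricted structure sheaf. We use the following facts about Berkovich spaces over $A$.

**(F1)** The space $X^{\rm ber}$ is locally compact and Hausdorff, its structure sheaf is coherent, and $X^{\rm ber}\to X$ is flat. Analytification preserves open and closed immersions, and takes proper morphisms to proper maps. See [Po13] and [LP, §§6.5–6.6].

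**(F2)** Let $D=\{|T_i|\le r_i\}\subset\mathbb A^{n,\rm ber}$. Coherent sheaves on $D$ are generated by global sections and have no higher cohomology [LP, §§8.2–8.3]. The ring $\mathcal O(D)$ consists of the series $\sum a_\nu T^\nu$ over $A$ such that $\sum\|a_\nu\|s^\nu<\infty$ for some radii $s_i>r_i$ [Po13, Cor. 2.8].

**(F3)** The flow $x^t$, defined for $t>0$ with $t\varepsilon(x)\le1$, is continuous. On affine space, $\mathcal O$ restricts to a constant sheaf on each trajectory, and to the classical structure sheaf on $\{\varepsilon=1\}$. Along a trajectory, $|f(x^t)|=|f(x)|^t$. See [Po10, §§1.3, 3.4] and [Po, 2.10, 2.22, 2.40].

Taking cokernels shows that $F^{\rm ber}$ is constant on trajectories for every coherent $F$ on any variety.

**(F4)** Let $A=k$. Then $X^{\rm an}\to X^\urcorner$ is a dense open immersion [Po, Props. 4.22, 4.27]. A section of a coherent sheaf on an open subset of $X^{\rm ber}$ is zero if it vanishes over $\{\varepsilon>0\}$. This is [Po, Prop. 5.13], a consequence of the openness of $\varepsilon$ on analytic subspaces [LP, Prop. 6.4.1].

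We also use classical analytic geometry over $A_\infty$: GAGA for proper varieties, Cartan's and Kiehl's Theorem B, the Nullstellensatz, and the fact that analytification preserves reducedness and normality. We use Riemann's extension theorem in the following form: on a normal analytic space, a bounded function extends across a nowhere dense analytic subset. For non-archimedean fields see [Lü] and [Be, Prop. 3.3.14].

## 3. A slice for the flow

Choose a finite affine cover $X=\bigcup U_i$ and generators $t_{ij}$ of each algebra $\mathcal O(U_i)$. Put
$$N_i=\max\big(\varepsilon,\ \max_j\log|t_{ij}|\big)\ \text{ on }U_i^{\rm ber},\qquad N_i=+\infty\ \text{ elsewhere},\qquad N=\min_iN_i .$$

For finite $c$, the set $\{N_i<c\}$ is open, and $\{N_i\le c\}$ is compact, hence closed. So $N:X^{\rm ber}\to[0,\infty)$ is continuous and proper. Moreover
$$N(x^t)=tN(x),\qquad N\ge\varepsilon,\qquad N^{-1}(0)=\bigcup U_i^\beth=X^\beth .$$

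Put
$$K=\{N\le1\},\qquad B=\{N<1\},\qquad \Sigma=\{N=1\}.$$
The map $\pi:X^+\to\Sigma$, $x\mapsto x^{1/N(x)}$, is a continuous retraction whose fibres are the trajectories. It therefore identifies $X^\urcorner$ with the compact Hausdorff space $\Sigma$. The function $N$ maps the trajectory of $\sigma\in\Sigma$ homeomorphically onto $\{t>0: t\varepsilon(\sigma)\le1\}$.

**Lemma 1.** *Let $F$ be coherent on $X$, and let $G=F^{\rm ber}$. Then $\pi_*(G|_{X^+})=G|_\Sigma$ and $G|_{X^+}=\pi^{-1}(G|_\Sigma)$. The natural maps*
$$R\Gamma(X^+,G)\to R\Gamma(\Sigma,G),\quad R\Gamma(X^{\rm ber},G)\to R\Gamma(K,G),\quad R\Gamma_c(B,G)\to R\Gamma_c(X^\circ,G)$$
*are isomorphisms.*

*Proof.* Let $C\subset X^+$ be locally closed, and suppose it meets each trajectory in a half-open interval or not at all. A constant sheaf on a half-open interval has no compactly supported cohomology. So (F3) and base change [KS, §§2.5–2.6] give $R(\pi|_C)_!G=0$, and hence $R\Gamma_c(C,G)=0$.

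The case $C=X^\circ\setminus B=\{N\ge1,\ \varepsilon<1\}$ gives the third isomorphism.

Now take $C=\{1<N\le m\}$ and $C=\{1/m\le N<1\}$. We obtain $R\Gamma(\{N\le m\},G)=R\Gamma(K,G)$ and $R\pi_*(G|_{\{1/m\le N\le m\}})=G|_\Sigma$. These inverse systems in $m$ are constant, so we may pass to the limit [KS, Prop. 2.7.1]. This gives the other two isomorphisms and the formula for $\pi_*$. The formula for $\pi^{-1}$ follows on stalks, because $G$ is constant on trajectories. ∎

Thus $X^\urcorner=(\Sigma,\mathcal O|_\Sigma)$ as a ringed space. In particular, its structure sheaf is coherent and $\rho$ is flat.

## 4. Comparison of cohomology

We will repeatedly make the following *standard reduction* of a cohomological statement to the sheaf $\mathcal O$ on $\mathbb A^n$. Mayer–Vietoris and induction on the size of an affine cover reduce to affine $X$, since $X$ is separated. A closed embedding then reduces to $X=\mathbb A^n$. Finally, a coherent sheaf on $\mathbb A^n$ has a finite resolution by direct summands of finite free modules, because $A[T_1,\dots,T_n]$ is regular.

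On $\mathbb A^n$ we take $N=\max(\varepsilon,\log|T_1|,\dots,\log|T_n|)$, so that $K$ is the closed polydisc of radius $e$. Non-zero elements of $A$ have norm at least $1$, so (F2) gives $R\Gamma(K,\mathcal O)=A[T]$. By Lemma 1 and the standard reduction,
$$R\Gamma(X,F)=R\Gamma(X^{\rm ber},F^{\rm ber})\tag{1}$$
for every $X$ and every $F\in D^b_{\rm coh}(X)$. Over a field this is in [Po, Thm. 2.43].

The decomposition $K=B\sqcup\Sigma$ and Lemma 1 now give an exact triangle
$$R\Gamma_c(X^\circ,F^{\rm ber})\to R\Gamma(X,F)\to R\Gamma(X^\urcorner,F^\urcorner).\tag{2}$$

For a Laurent series $\varphi$, let $\operatorname{res}\varphi$ be the coefficient of $(T_1\cdots T_n)^{-1}$.

**Proposition 2.** *Let $X=\mathbb A^n$. Then $H^p_c(X^\circ,\mathcal O)=0$ for $p\ne n+1$. Every class in degree $n+1$ is represented by an analytic function $\varphi$ near the torus $\{|T_1|=\dots=|T_n|=e\}\subset X^{\rm an}$. The rule*
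$$[\varphi]\longmapsto\big(P\mapsto \operatorname{res}(P\varphi)\bmod A\big)$$
*is an isomorphism $H_c^{n+1}(X^\circ,\mathcal O)\cong\operatorname{Hom}_A(A[T],\mathbb T)$.*

*Proof.* The set $\Sigma$ is the union of the closed sets
$$K_0=K\cap\{\varepsilon=1\},\qquad K_i=K\cap\{|T_i|=e\}\quad(1\le i\le n).$$
For $I\subset\{0,\dots,n\}$ put $K_I=\bigcap_{i\in I}K_i$, with $K_\emptyset=K$.

We claim that $\mathcal O$ has no higher cohomology on $K_I$. We also claim that $\mathcal O(K_I)$ consists of the series $\sum_{\nu\in\mathbb Z^n}a_\nu T^\nu$, with $\nu_i\ge0$ for $i\notin I$, which satisfy the following condition for some $\eta>0$. Here $|\nu|=\sum|\nu_i|$.

- If $0\notin I$, then $a_\nu\in A$ and $\sum\|a_\nu\|\,e^{\nu_1+\dots+\nu_n+\eta|\nu|}<\infty$.
- If $0\in I$, then $a_\nu\in A_\infty$ and $\sum|a_\nu|\,e^{\nu_1+\dots+\nu_n+\eta|\nu|}<\infty$.

For $0\in I$ this is classical, by (F3). Indeed, $K_I$ has a basis of neighbourhoods in $X^{\rm an}$ that are products of open discs and annuli.

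For $0\notin I$, the set $K_I$ is the closed subspace $\{T_iS_i=1,\ i\in I\}$ of the polydisc $\{|T_j|\le e,\ |S_i|\le e^{-1}\}$. By (F2) it is acyclic, and its functions are restrictions of series on that polydisc. These restrictions are exactly the stated Laurent series. Their coefficients are unique, as one sees over $\varepsilon=1$. This proves the claims.

The extension by zero of $\mathcal O|_B$ to $K$ is resolved by the sheaves $\bigoplus_{|I|=p}\mathcal O|_{K_I}$. So $R\Gamma_c(B,\mathcal O)$ is computed by the complex $C^p=\bigoplus_{|I|=p}\mathcal O(K_I)$.

Split each series according to the set $J=\{i:\nu_i<0\}$. This decomposes $C$ as a finite direct sum of complexes $C_J$, for $J\subset\{1,\dots,n\}$.

Suppose some $i\in\{1,\dots,n\}$ is not in $J$. For each $I$ not containing $i$, restriction from $K_I$ to $K_{I\cup\{i\}}$ is bijective on the $J$-parts. So $C_J$ is a shifted cone of an isomorphism, and it is acyclic.

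For $J=\{1,\dots,n\}$, the complex $C_J$ has two terms, in degrees $n$ and $n+1$:
$$\Big\{(a_\nu)\text{ in }A:\ \exists\eta>0,\ \sum\|a_\nu\|e^{-(1-\eta)|\nu|}<\infty\Big\}\longrightarrow\Big\{(a_\nu)\text{ in }A_\infty:\ \exists\eta>0,\ \sum|a_\nu|e^{-(1-\eta)|\nu|}<\infty\Big\}.$$
Here $\nu$ runs through $\mathbb Z_{<0}^n$. Since $|a|\le\|a\|\le1+|a|$, the source consists precisely of those elements of the target whose coefficients lie in $A$. Every element of $\mathbb T$ has a representative of absolute value at most $1$. Hence the map is injective with cokernel $\prod_{\nu}\mathbb T$. The residue pairing identifies this product with $\operatorname{Hom}_A(A[T],\mathbb T)$. ∎

**Proof of Theorem A(1).** If $k$ is complete, then $\mathbb T=0$. Proposition 2 and the standard reduction, using Mayer–Vietoris with compact supports, give $R\Gamma_c(X^\circ,F^{\rm ber})=0$ for every coherent $F$. Now apply (2).

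A quasi-coherent sheaf is a filtered colimit of coherent ones. Cohomology commutes with filtered colimits on the Noetherian space $X$ and on the compact Hausdorff space $X^\urcorner$. ∎

Since $\rho$ is flat, $\rho^*$ commutes with the $\mathcal Ext$ sheaves of coherent modules. The local-to-global spectral sequence therefore gives, for complete $k$ and coherent $E,F$,
$$\operatorname{Ext}^q_X(E,F)=\operatorname{Ext}^q_{X^\urcorner}(E^\urcorner,F^\urcorner)\quad\text{for all }q.\tag{3}$$

## 5. Functions of moderate growth

In §§5–6 the field $k$ is complete. We put $X^\partial=X^\urcorner\setminus X^{\rm an}=\Sigma\cap\{\varepsilon=0\}$.

**Lemma 3.** *Let $S$ be a reduced affine variety, and let $h\in\mathcal O(S)$ be a non-zero-divisor. There is an integer $l$ with the following property. For every open $V\subset S^{\rm an}$ and every bounded analytic function $f$ on $V\setminus\{h=0\}$, the function $h^lf$ extends uniquely to $V$.*

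*Proof.* Let $\mu:\tilde S\to S$ be the normalization, and put $Q=\mu_*\mathcal O_{\tilde S}/\mathcal O_S$. Choose $l$ such that $h^l$ and $h^{l+1}$ have the same kernel on $Q$. By flatness, the same holds on $Q^{\rm an}$.

By Riemann's theorem, $f$ extends to a section of $(\mu_*\mathcal O_{\tilde S})^{\rm an}$ over $V$. Its class in $Q^{\rm an}$ is supported on $\{h=0\}$, so it is locally killed by a power of $h$. It is therefore killed by $h^l$. The extension is unique because $h$ is a non-zero-divisor. ∎

The proof of Theorem B turns a neighbourhood of a boundary point into a classical analytic germ with a $\mathbb G_m$-action. The device is a weighted Rees algebra, as in deformation to the normal cone.

**Proof of Theorem B.** Restriction is injective by (F4). If $f\in\mathcal O(W)$, then $|f(z)|^{1/N(z)}=|f(\pi z)|$, and this is locally bounded on $W$ by continuity.

Conversely, let $f$ satisfy the growth condition, and let $x\in W\cap X^\partial$. By uniqueness, it suffices to extend $f$ near $x$.

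*Step 1: coordinates.* Let $U=\operatorname{Spec}R$ be an affine open set containing $\rho(x)$. Basic neighbourhoods of $x$ in $U^{\rm ber}$ are given by finitely many conditions $|g|<b$ or $|g|>a$, with $a>0$. After localizing $R$, a condition of the second kind reads $|1/g|<1/a$.

We can therefore choose $U$, generators $t_1,\dots,t_n$ of $R$, a number $\theta\in(0,1)$ and integers $w_i$ such that
$$x\in V:=\{y\in U^{\rm ber}:|t_i(y)|<\theta^{w_i}\text{ for all }i\}\subset\pi^{-1}(W).$$
Such sets form a basis of neighbourhoods of $x$, since $\theta$ can be taken close to $1$. The growth condition gives $|f(z)|^\delta\le e^{C N(z^\delta)}$ for $z\in U^{\rm an}$ with $z^\delta$ near $x$. So we may assume, for some integer $m\ge0$, that
$$|f(z)|^\delta\le\theta^{-m}\quad\text{whenever }z^\delta\in V.\tag{4}$$

*Step 2: the Rees algebra.* Put $u_i=t_is^{-w_i}$, and let
$$R'=k[s,u_1,\dots,u_n]\subset R[s,s^{-1}],\qquad S=\operatorname{Spec}R'\subset\mathbb A^{n+1}.$$
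The ring $R'$ is reduced. It is graded by $\deg s=1$ and $\deg u_i=-w_i$. The open set $\{s\ne0\}\subset S$ is $U\times\mathbb G_m$; let $p$ be its projection to $U$.

The origin belongs to $S$. To see this, consider the ultrametric seminorm $\sum b_js^j\mapsto\max_j|b_j(x)|\theta^j$. It is trivial on $k$, and it is less than $1$ on $s$ and on each $u_i$. So it is less than $1$ on the ideal $\mathfrak m=(s,u_1,\dots,u_n)$ of $R'$, and this ideal is proper.

Let $\xi\in S^{\rm an}$ satisfy $0<|s(\xi)|<\theta$ and $|u_i(\xi)|<1$ for all $i$. Define $\delta\in(0,1)$ by $|s(\xi)|^\delta=\theta$. Then $p(\xi)^\delta\in V$, and (4) gives $|s^m\,p^*f|(\xi)\le1$. By Lemma 3, after increasing $m$, the function $s^m\,p^*f$ extends to a germ $g\in\mathcal O_{S^{\rm an},0}$.

*Step 3: a homogeneous lift.* Choose $c\in k^*$ that is not a root of unity. The automorphism $(s,u_i)\mapsto(cs,c^{-w_i}u_i)$ fixes the origin and preserves $p$. So it multiplies $g$ by $c^m$. Hence the image of $g$ in each graded ring $R'/\mathfrak m^l$ is homogeneous of degree $m$.

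Lift $g$ to a convergent power series in $s,u$, and let $G$ be the part of that series of degree $m$. Then $G$ converges near the origin. Its image agrees with $g$ modulo every $\mathfrak m^l$, so $G$ lifts $g$ by Krull's theorem. Write
$$G=\sum_{\nu\in\mathbb N^n,\ w\cdot\nu\ge-m}a_\nu\,u^\nu s^{m+w\cdot\nu}.$$
The exponent of $s$ grows at most linearly in $|\nu|$. So $|a_\nu|\le M^{1+|\nu|}$ for some $M\ge1$. Fix $c_0\in(0,\theta)$ such that $G$ converges on $\{|s|,|u_i|<c_0\}$ and equals $s^mp^*f$ at the points of $S^{\rm an}$ in this set where $s\ne0$.

*Step 4: convergence on the hybrid space.* Choose $\eta\in(0,1]$ such that $|t_i(x)|<\theta^{w_i+\eta}$ for all $i$. Then choose $\delta_0\in(0,1)$ such that $M^{\delta_0}\theta^\eta<1$ and $\theta^{\eta/\delta_0}<c_0$. On the open neighbourhood
$$V'=\{\varepsilon<\delta_0,\ |T_i|<\theta^{w_i+\eta}\}\subset\mathbb A^{n,\rm ber}$$
of $x$, the inequality $w\cdot\nu\ge-m$ gives
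$$|a_\nu T^\nu|\le M^{\delta_0}\theta^{-m}\,(M^{\delta_0}\theta^\eta)^{|\nu|}.$$
So $\tilde f=\sum a_\nu T^\nu$ converges uniformly on $V'$ and defines a section of $\mathcal O$ there.

Let $z\in U^{\rm an}$ and $\delta>0$ satisfy $z^\delta\in V'$. Choose $\xi\in p^{-1}(z)$ with $|s(\xi)|=\theta^{1/\delta}$. Then $|s(\xi)|$ and all $|u_i(\xi)|$ are at most $\theta^{\eta/\delta}<c_0$. Dividing $G(\xi)$ by $s(\xi)^m$ gives $\tilde f(z)=f(z)$. Since $U^{\rm an}$ is reduced, $\tilde f$ extends $f$ near $x$. ∎

## 6. Algebraization

Call a coherent sheaf on $X^\urcorner$ *algebraic* if it is isomorphic to $E^\urcorner$ for some coherent $E$ on $X$. The main case of Theorem A(2) is the following.

**Proposition 4.** *Let $X$ be integral. If a coherent sheaf $F$ on $X^\urcorner$ embeds locally in a finite free module, then $F$ is algebraic.*

A *model* is an integral proper variety $Y$ that contains $X$ as an open subset, together with an effective Cartier divisor $Z$ with support $Y\setminus X$. Models exist by Nagata's theorem and blowing up. Every point of $X^\partial$ has a unique centre on $Y$, and this centre lies in $Z$.

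For $U\subset Y$ open, let $\partial U=X^\partial\cap U^\beth$. This is the compact set of boundary points with centre in $U$. Call $U$ *small* if it is affine and $Z\cap U$ is defined by one function, which we denote by $h$.

**Lemma 5.** *Let $U\subset Y$ be open.*

*(a) If $U$ is small, coherent sheaves on $\partial U$ have global finite presentations and no higher cohomology.*

*(b) Let $(z_\alpha)$ be a net in $X^{\rm an}$. If it converges in $Y^{\rm an}$ to $y\in(Z\cap U)^{\rm an}$ and in $X^\urcorner$ to $x$, then $x\in\partial U$.*

*(c) Let $W$ be a neighbourhood of $\partial U$ in $X^\urcorner$. Every $y\in(Z\cap U)^{\rm an}$ has a neighbourhood $V$ in $Y^{\rm an}$ with $V\cap X^{\rm an}\subset W$.*

*(d) If $U$ is small and $g\in\mathcal O(\partial U)$, there is an integer $m$ such that $h^mg$ extends analytically across every point of $(Z\cap U)^{\rm an}$.*

*Proof.* (a) We have $\pi^{-1}(\partial U)=\{x\in U^\beth:0<|h(x)|<1\}$. By Lemma 1, $\pi$ identifies the compact ringed space $P=\{x\in U^\beth:|h(x)|=1/2\}$ with $\partial U$.

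Embed $U\cap X$ in affine space using generators of $\mathcal O(U)$, the functions $h$ and $1/h$, and a constant $c\in k$ with $|c|>1$. Then $P$ is the intersection of $(U\cap X)^{\rm ber}$ with a closed polydisc. Its radii are $1$ for the generators and for $c$, then $1/2$ for $h$, and $2$ for $1/h$. Now apply (F2).

(b) We may assume that $U$ is affine, with coordinates $t_j$. The point $x$ is not in $X^{\rm an}$, because $Y^{\rm an}$ is Hausdorff. So $1/N(z_\alpha)=\varepsilon(\pi z_\alpha)\to0$.

The numbers $|t_j(z_\alpha)|$ are eventually bounded. Hence, for each $\eta>0$, the points $\pi z_\alpha$ eventually lie in the compact set $\{|t_j|\le1+\eta\}\subset U^{\rm ber}$. Their limit $x$ lies in all these sets, so $x\in U^\beth$.

(c) This follows from (b) and the compactness of $X^\urcorner$.

(d) On the compact set $\partial U$ we have $|h|<1$. So for large $m$ we have $|h^mg|<1$ on a neighbourhood of $\partial U$. This inequality is invariant under the flow. Apply (c) and Lemma 3. ∎

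**Proof of Proposition 4.**

*Step 1: a good model.* Start with any model $(Y_0,Z_0)$ and a finite cover of $Y_0$ by small open sets $U_i^0$. By Lemma 5(a), $F$ has a finite presentation on $\partial U_i^0$. By coherence, it extends to an open neighbourhood $W_i$ of $\partial U_i^0$ in $X^\urcorner$. Let $v_{ia}\in F(W_i)$ be its generators.

For a coherent ideal $\mathfrak a$ on $Y_0$ and $x\in X^\partial$, let $|\mathfrak a|(x)$ be the maximum of $|g(x)|$ over generators $g$ of $\mathfrak a$ at the centre of $x$. This function is continuous on each of the closed sets $\partial U_i^0$, hence on $X^\partial$.

Let $\mathfrak z=\mathcal O(-Z_0)$, and let $\mathfrak a_i$ be the ideal of $Y_0\setminus U_i^0$. Then $|\mathfrak z|>0$ on $X^\partial$, and $|\mathfrak a_i|<1$ outside $\partial U_i^0$. By compactness there is $l\ge1$ such that, for all $i$,
$$|\mathfrak a_i|^l<|\mathfrak z|\quad\text{on }X^\partial\setminus W_i.\tag{5}$$

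Let $Y$ be the blow-up of $Y_0$ in the product of the ideals $\mathfrak a_i^l+\mathfrak z$, and let $Z$ be the pullback of $Z_0$. This is again a model. Write $(\mathfrak a_i^l+\mathfrak z)\mathcal O_Y=\mathcal O(-D_i)$. Let $U_i$ be the open set where this ideal is generated by $\mathfrak a_i^l$, and $U_i'$ the open set where it is generated by $\mathfrak z$. Then:

- $Y=U_i\cup U_i'$, because the ideal is invertible.
- $D_i=Z$ on $U_i'$.
- $\bigcap_iD_i=\emptyset$, because the $U_i^0$ cover $Y_0$.
- $\partial U_i\subset W_i$, by (5), because $|\mathfrak a_i|^l\ge|\mathfrak z|$ on $\partial U_i$.

*Step 2: local lattices.* Let $\iota:X^{\rm an}\to Y^{\rm an}$ be the inclusion, and put $F^{\rm an}=F|_{X^{\rm an}}$. By Lemma 5(c), the $v_{ia}$ are sections of $\iota_*F^{\rm an}$ near $(Z\cap U_i)^{\rm an}$. Let $L_i$ be the $\mathcal O_{Y^{\rm an}}$-submodule they generate there. It equals $F^{\rm an}$ off $Z$.

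The sheaf $L_i$ is coherent. Indeed, by Lemma 5(d), the presentation matrix of $F$ on $W_i$ locally becomes analytic across $Z$ after multiplication by a power of $h$. Then $L_i$ is the cokernel of this analytic matrix modulo its $h$-power torsion.

Let $U\subset U_i\cap U_j$ be small. By Lemma 5(a), we can write $v_{ia}=\sum_bg_{ab}v_{jb}$ with $g_{ab}\in\mathcal O(\partial U)$. Finitely many such $U$ cover $U_i\cap U_j$. So Lemma 5(d) gives a single integer $m\ge0$ such that, for all $i$ and $j$,
$$\mathcal O(-mZ)L_i\subset L_j\quad\text{at every point of }(Z\cap U_i\cap U_j)^{\rm an}.\tag{6}$$

*Step 3: a global lattice.* Define $H\subset\iota_*F^{\rm an}$ by its stalks. Put $H_y=F^{\rm an}_y$ for $y\in X^{\rm an}$, and
$$H_y=\sum_{i\,:\,y\in U_i^{\rm an}}\big(\mathcal O(-mD_i)L_i\big)_y\qquad\text{for }y\in Z^{\rm an}.$$
We claim that $H$ is a coherent subsheaf.

Fix $y\in Z^{\rm an}$, and let $I=\{i:y\in U_i^{\rm an}\}$. Choose $j$ with $y\notin D_j^{\rm an}$. Then $y$ is not in $(U_j')^{\rm an}$, so $j\in I$. Take a neighbourhood $V$ of $y$ that avoids $D_j^{\rm an}$, lies in $U_i^{\rm an}$ and in the domain of $L_i$ for $i\in I$, and lies in $(U_i')^{\rm an}$ for $i\notin I$.

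At a point of $V\cap Z^{\rm an}$, any term with index $i\notin I$ equals $\mathcal O(-mZ)L_i$. By (6) it is contained in $L_j=\mathcal O(-mD_j)L_j$, so it can be omitted. Hence
$$H|_V=\sum_{i\in I}\mathcal O(-mD_i)L_i .$$
This is a finitely generated submodule of the coherent sheaf $\mathcal O(mZ)L_j$, which proves the claim.

By GAGA on $Y$, we have $H\cong\bar E^{\rm an}$ for a coherent sheaf $\bar E$ on $Y$. Put $E=\bar E|_X$, and let $\phi:E^{\rm an}\to F^{\rm an}$ be the resulting isomorphism.

*Step 4: $\phi$ has moderate growth.* Let $x\in X^\partial$ and $\tau\in E_{\rho(x)}$. Let $\lambda:F\to\mathcal O$ be a linear form defined near $x$. We claim that $|\lambda(\phi\tau)|^{1/N}$ is bounded near $x$.

If not, it tends to infinity along a net $z_\alpha\to x$ in $X^{\rm an}$. Passing to a subnet, we may assume that $z_\alpha$ also converges in the compact space $Y^{\rm an}$. The limit $y$ lies in $Z^{\rm an}$. Choose $j$ and a small $U\subset U_j$ with $y\in U^{\rm an}$. By Lemma 5(b), $x\in\partial U$, and so $\rho(x)\in U$.

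Write $\tau=\sum c_b\tau_b$ with $\tau_b\in\bar E(U)$ and $c_b\in\mathcal O_{X,\rho(x)}$. By (6), $H_y\subset h^{-m}L_{j,y}$. So $\phi\tau_b=h^{-m}\sum_ad_{ba}v_{ja}$ with $d_{ba}\in\mathcal O_{Y^{\rm an},y}$. Eventually along the net,
$$\lambda(\phi\tau)=\sum_{a,b}d_{ba}\cdot c_b\,h^{-m}\lambda(v_{ja}).$$
The functions $d_{ba}$ are eventually bounded along the net. Each $c_bh^{-m}\lambda(v_{ja})$ belongs to $\mathcal O_{X^\urcorner,x}$, so it is bounded by $e^{CN}$ near $x$ for some $C$. Since $N\ge1$ on $X^{\rm an}$, this is a contradiction.

*Step 5: $\phi$ extends.* Near $x$, embed $F$ in $\mathcal O^r$. By Step 4 and Theorem B, $\phi\tau$ extends to a section of $\mathcal O^r$ near $x$. Its image in $\mathcal O^r/F$ vanishes on $X^{\rm an}$, so it vanishes by (F4). Thus $\phi\tau$ extends to a section of $F$.

Apply this to the generators in a local presentation of $E$. By (F4), the extended sections satisfy the relations, and the resulting local extensions of $\phi$ are unique. They therefore glue to a morphism $E^\urcorner\to F$. Its kernel and cokernel are coherent and vanish on $X^{\rm an}$. By (F4) they are zero. ∎

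**Proof of Theorem A(2) and A(3).** By (3), the functor on coherent sheaves is fully faithful, and an extension of algebraic sheaves is algebraic. If a closed subscheme $X'\subset X$ has ideal $\mathcal I$, then $X'^\urcorner$ is the closed subspace of $X^\urcorner$ with ideal $\mathcal I^\urcorner$. By Noetherian induction, we may assume that every coherent sheaf killed by $\mathcal I^\urcorner$, for some non-zero $\mathcal I$, is algebraic.

Let $F$ be coherent on $X^\urcorner$, with $X\neq\emptyset$. If $X$ is not integral, there are non-zero ideals $\mathcal I_1,\mathcal I_2$ with $\mathcal I_1\mathcal I_2=0$. Then $\mathcal I_1^\urcorner F$ and $F/\mathcal I_1^\urcorner F$ are algebraic, and so is $F$.

Suppose $X$ is integral. Let $F'$ and $F''$ be the image and kernel of $F\to F^{\vee\vee}$. The dual of a coherent sheaf embeds locally in a free module, so $F'$ is algebraic by Proposition 4.

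The annihilator of $F''$ is a coherent ideal. By Proposition 4 and full faithfulness, it equals $\mathcal I^\urcorner$ for an ideal $\mathcal I\subset\mathcal O_X$. Since $X^{\rm an}$ is reduced, $F$ is locally free on some non-empty open set, and $F''$ vanishes there. Hence $\mathcal I\ne0$, and $F''$ is algebraic by induction. So $F$ is algebraic. This proves A(2).

The derived functor is fully faithful by (3) and truncation. Its image is a triangulated subcategory that contains all coherent sheaves. This proves A(3). ∎

**Proof of Theorem A(4).** The morphism $\rho$ is flat, and its image contains all closed points. So a map of coherent sheaves on an open set $U\subset X$ is zero, or invertible, if its pullback to $\rho^{-1}U$ is. Likewise, a morphism from $U$ to a variety is determined by its composite with $\rho$.

Let $\psi:X^\urcorner\to Y$ be a morphism to a variety. Let $V\subset Y$ be an affine open set, and let $\mathfrak c$ be the ideal of its complement. By A(2), the ideal $\mathfrak c\,\mathcal O_{X^\urcorner}$ is algebraic. So $\psi^{-1}V=\rho^{-1}U$ for an open set $U\subset X$.

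A function $g\in\mathcal O(V)$ extends to a map $\mathfrak c^n\to\mathcal O_Y$ for some $n$, by Deligne's formula [Ha1, Appendix]. Write $\psi^*(\mathfrak c^n)=E^\urcorner$. By A(2), the inclusion of $\mathfrak c^n$ and the map defined by $g$ pull back to $a^\urcorner$ and $b^\urcorner$, for some $a,b:E\to\mathcal O_X$. The map $a$ is invertible on $U$, and $\psi^*g=\rho^*(ba^{-1})$.

Thus $\psi^*$ maps $\mathcal O(V)$ into the subring $\mathcal O(U)$ of $\mathcal O(\rho^{-1}U)$. This defines a morphism $U\to V$ through which $\psi$ factors. As $V$ varies, the sets $U$ cover $X$, and the morphisms glue by uniqueness. ∎

## 7. Duality

We return to general $A$ and prove Theorem C. By (2), it suffices to prove the first assertion. We use Grothendieck duality for proper morphisms, with its transitive trace maps $\operatorname{Tr}_f$ [Ha1].

Write $L(X,F)=R\Gamma_c(X^\circ,F^{\rm ber})$. Extension by zero makes $L$ covariant for open immersions. For a proper morphism $f:X'\to X$, the base change map $(Rf_*F)^{\rm ber}\to Rf^{\rm ber}_*F^{\rm ber}$ and (F1) give a map
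$$\beta_f:L(X,Rf_*F)\to L(X',F).$$
These maps are compatible with composition and with extension by zero. If $f$ is a closed immersion, $\beta_f$ is an isomorphism.

**The trace.** Let $p:Y\to\operatorname{Spec}A$ be proper. Then $Y^{\rm ber}$ is compact, and there is an exact triangle
$$L(Y,F)\to R\Gamma(Y^{\rm ber},F^{\rm ber})\to R\Gamma(Y^{\rm an},F^{\rm an}).$$
By (1) and classical GAGA, its last two terms are $R\Gamma(Y,F)$ and $R\Gamma(Y,F)\otimes_AA_\infty$. Comparing with the same triangle for $\operatorname{Spec}A$ shows that $\beta_p$ is an isomorphism. It also shows that $L(\operatorname{Spec}A,A)=\mathbb T[-1]$.

Given $X$, choose an open immersion into a proper $Y$. Define $\operatorname{tr}_X$ as the composite
$$L(X,\omega_X)\to L(Y,\omega_Y)\xrightarrow{\ \beta_p^{-1}\ }L(\operatorname{Spec}A,Rp_*\omega_Y)\xrightarrow{\ \operatorname{Tr}_p\ }\mathbb T[-1].$$

Let $g:Y'\to Y$ be a morphism of proper varieties, and let $f:X'=g^{-1}(X)\to X$ be its restriction. Transitivity of $\beta$ and of $\operatorname{Tr}$ gives
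$$\operatorname{tr}_{X'}\circ\,\beta_f=\operatorname{tr}_X\circ\, L(X,\operatorname{Tr}_f).\tag{7}$$
Two choices of $Y$ are dominated by the schematic closure of $X$ in their product. So (7), with $f=\mathrm{id}$, shows that $\operatorname{tr}_X$ is independent of $Y$.

A morphism $F\to\omega_X[-q]$ sends $H^{q+1}L(X,F)$ to $H^1L(X,\omega_X)$. Composing with the trace defines
$$\Theta_{X,F}:H^{q+1}L(X,F)\to\operatorname{Hom}_A\big(\operatorname{Ext}^{-q}_X(F,\omega_X),\mathbb T\big).$$
We must show that $\Theta_{X,F}$ is bijective.

**Reduction to affine space.** The $A$-module $\mathbb T$ is injective. So $\Theta$ is a morphism of cohomological functors of $F$. Its definition makes sense for any bounded complex of $\mathcal O_X$-modules.

Let $U\subset X$ be open, and let $F_U$ be the extension by zero of $F|_U$. Then $\Theta_{X,F_U}=\Theta_{U,F}$. If $X=U\cup V$, the triangle $F_{U\cap V}\to F_U\oplus F_V\to F$ and the five lemma provide the Mayer–Vietoris step. So we may assume that $X$ is affine.

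Let $i:X\to\mathbb A^n$ be a closed immersion, and take the closure of $X$ in $(\mathbb P^1)^n$. Duality for $i$ and (7) identify $\Theta_{X,F}$ with $\Theta_{\mathbb A^n,i_*F}$. Taking resolutions, we are reduced to $X=\mathbb A^n$ and $F=\mathcal O$.

**The trace is the residue.** Now $\omega_X=\Omega^n[n]$. Write $dT=dT_1\wedge\dots\wedge dT_n$. By Proposition 2, it remains to show that
$$\operatorname{tr}_X[\varphi\,dT]=u\cdot\operatorname{res}\varphi\ \bmod A$$
for a fixed unit $u\in A^\times$.

Take $Y=(\mathbb P^1)^n$, and let $\Delta=\{|T_i|<e\}\subset Y^{\rm an}$. The set $B\cup\Delta$ is open in $Y^{\rm ber}$, and $\Delta$ is closed in it. In the complex of Proposition 2, the terms with $0\in I$ form a subcomplex that computes $R\Gamma_c(\Delta,\mathcal O)[-1]$. So, up to sign, $[\varphi\,dT]$ is the coboundary of the class of $\varphi\,dT$ in $H^n_c(\Delta,\Omega^n)$.

Coboundaries commute with extension by zero. By the definition of the trace, $\operatorname{tr}_X[\varphi\,dT]$ is therefore, up to sign, the image of that class under
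$$H^n_c(\Delta,\Omega^n)\to H^n(Y^{\rm an},\Omega^n)=H^n(Y,\Omega^n)\otimes_AA_\infty\xrightarrow{\ \operatorname{Tr}\ }A_\infty\to\mathbb T .$$

Cut each factor $\mathbb P^1$ along $|T_i|=e$ into two closed discs. This presents $H^n(Y^{\rm an},\Omega^n)$ as the forms near the torus, modulo sums of forms that extend over one of the two discs in one variable. The group $H^n_c(\Delta,\Omega^n)$ is the analogous quotient using only the inner discs, and the first arrow above is the quotient map.

The form $T^\nu dT$ extends over the inner disc in the $i$-th variable if $\nu_i\ge0$, and over the outer disc if $\nu_i\le-2$. Splitting the Laurent series of $\varphi$ accordingly, we see that its class in $H^n(Y^{\rm an},\Omega^n)$ is $\operatorname{res}\varphi$ times the class of $dT/(T_1\cdots T_n)$. This last class generates $H^n(Y,\Omega^n)$, and $\operatorname{Tr}:H^n(Y,\Omega^n)\to A$ is an isomorphism. This proves the formula, and with it Theorem C. ∎
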